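\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\Fb}{\breve{F}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\TT}{\boldsymbol{T}}
\newcommand{\BdR}{\mathrm{B}_{\mathrm{dR}}}
\newcommand{\BpdR}{\mathrm{B}_{\mathrm{dR}}^+}
\newcommand{\Fil}{\mathrm{Fil}}
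\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\oa}{\tilde{\omega}_\alpha}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title{A short proof of the Fargues-Rapoport conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Fargues and Shen showed that, for a basic local Shimura datum $(G,\mu,b)$, every weakly admissible point is admissible exactly when $B(G,\mu)$ is fully Hodge-Newton decomposable. We give a short proof of their theorem, for all reductive $G$. It rests on inequalities between degrees of vector bundles on a single Fargues-Fontaine curve. It uses neither parabolic reductions nor families of bundles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

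Consider a connected reductive group $G$ over a finite extension $F$ of $\Q_p$, a conjugacy class $\{\mu\}$ of minuscule cocharacters of $G_{\Fbar}$, and the basic class $[b]$ of the Kottwitz set $B(G,\mu)$. The adic flag variety of $(G,\mu)$ has two open subspaces
\[
\Fc(G,\mu,b)^{a}\subset \Fc(G,\mu,b)^{wa}\subset \Fc(G,\mu).
\]
A point $x$ belongs to the larger one, introduced by Rapoport and Zink (\cite{RZ}), when the filtered isocrystals given by $(b,x)$ are weakly admissible. It belongs to the smaller one when the modification $\E_{b,x}$ of the $G$-bundle $\E_b$ on the Fargues-Fontaine curve is trivial. Hartl listed the cases where the two agree for $\GL_n$ (\cite{Har} theo.~9.3). The general answer was conjectured by Fargues and Rapoport and proved by Chen, Fargues and Shen (\cite{CFS} theo.~6.1). The purpose of this article is to give a simpler proof.

\begin{theorem*}[theo.~\ref{theo:main}]
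One has $\Fc(G,\mu,b)^{a}=\Fc(G,\mu,b)^{wa}$ exactly when $B(G,\mu)$ is fully Hodge-Newton decomposable.
\end{theorem*}

The condition on $B(G,\mu)$ is due to G\"ortz, He and Nie, who classified the pairs satisfying it (\cite{GHN}). We recall it in definition \ref{def:HN}, and we write HN for Hodge-Newton from now on.

\medskip

The proof in \cite{CFS} expresses weak admissibility through reductions of $\E_{b,x}$ to parabolic subgroups, and follows these reductions along Schubert cells. It uses the list of non-empty Newton strata (\cite{Ra}, based on the Colmez-Fontaine theorem \cite{CF}) and Schieder's comparison theorem (\cite{Schi}). A weakly admissible point which is not admissible is obtained by contradiction, from the twin towers principle and the openness of the admissible locus (\cite{KL}). The theorem has since been extended to non-minuscule $\mu$ and non-basic $b$ (\cite{Sh,Ch2,Wu}). Viehmann refined it by determining the Newton strata which meet the weakly admissible locus (\cite{Vi} theo.~1.3, see also \cite{CT}). Her argument goes through the closure relations in the stack $\mathrm{Bun}_G$.

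None of these results is used below. Our inputs are the foundational facts about $B(G)$ and the curve stated in section \ref{sec:curve}, and the usual passage to the adjoint group.

\medskip

Here is the argument, for $G$ adjoint. For a representation $V$ of $G$, the vector bundles $\E_b(V)$ and $\E_{b,x}(V)$ have the same generic fiber. A subspace $N$ of this fiber thus has two degrees, $\deg_b N\le 0$ and $\deg_{b,x}N$, and weak admissibility says
\[
\deg_b N=0\ \Longrightarrow\ \deg_{b,x}N\le 0 .
\]
Applied to highest weight representations, this immediately bounds the Harder-Narasimhan polygon of $\E_{b,x}$ by $s\mu^\diamond$ for some $s<1$, where $\mu^\diamond$ is the Galois average of $\mu$.

Conversely, take a bundle $\E_c$ with $\kappa(c)=0$ satisfying such a bound. Modify it along a filtration $y$ of type $\mu^{-1}$ which is defined over a finite extension of $\Fb$ and is generic over $\Fbar$. We show that
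\begin{equation}\label{eq:intro}
(1-u)\deg_c N+u\deg_{c,y}N\le 0\qquad\text{for all $N$ and all rational } u\in[s,1].
\end{equation}
The left side attains its maximum at a Galois stable $N$. Such an $N$ comes from a sub-isocrystal, and then \eqref{eq:intro} is an inequality between weights. {\it For $u=1$ the inequality says that $\E_{c,y}\simeq\E_b$. For $u=s$ it implies that the inverse modification is weakly admissible.} It remains to see when a non-basic $c$ satisfies the bound, and this is read off from Kottwitz's description of $B(G)$.

\medskip

Several ideas are borrowed. For $u=1$, the Galois descent is the one by which Fargues and Fontaine reprove the Colmez-Fontaine theorem (\cite{FF} chap.~10), and the weak admissibility of a generic filtration goes back to Fontaine and Rapoport (\cite{FR}). Classical points that are generic over $\Fbar$ were used by Chen (\cite{Ch1}), and then in \cite{GLX}, to produce crystalline representations with large image. Starting from $\E_c$ and inverting the modification is done in \cite{Ra} and \cite{CFS}. Weak admissibility is treated as a slope condition on modifications in \cite{CP,NV}, and the left side of \eqref{eq:intro} is analogous to the parabolic degree of \cite{MS}. What appears to be new is to run the descent with a parameter $u<1$, so that one inequality yields both the point and its weak admissibility.

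\medskip

Section \ref{sec:curve} collects the results that we quote. Section \ref{sec:wa} compares subbundles with sub-isocrystals. Section \ref{sec:HN} contains the group theory. In section \ref{sec:modif} we determine the bundles $\E_{b,x}$ with $x$ weakly admissible, and in section \ref{sec:main} we deduce the theorem.

\section*{Notations}

\begin{itemize}
\item $F|\Q_p$ is finite, with uniformizer $\pi$, and $\Gamma=\Gal(\Fbar|F)$. Inside $\Cp=\widehat{\Fbar}$ we have the completed maximal unramified extension $\Fb$, with Frobenius $\sigma$.
\item $G$ is connected reductive over $F$, and $\Rep\,G$ is the category of its algebraic representations over $F$.
\item $H$ is the quasi-split inner form of $G$, and $\TT$ is a maximal torus of a Borel subgroup of $H$. The absolute Weyl group is $W$, with longest element $w_0$. Through an inner twisting, each $V\in\Rep\,G$ has a set of weights in $X^*(\TT)$. This set is stable under $W\rtimes\Gamma$.
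\item $\Delta_0$ is the set of $\Gamma$-orbits of simple roots. For $\alpha\in\Delta_0$, $\oa$ is the sum of the fundamental weights indexed by $\alpha$, and $M_\alpha\subset H$ is the standard Levi subgroup whose simple roots are those outside $\alpha$. For $v\in X_*(\TT)_\Q^\Gamma$, $\lan v,\alpha\ran$ is the pairing of $v$ with any root in $\alpha$.
\item $\mathcal N(G)$ is the set of dominant elements of $X_*(\TT)_\Q^\Gamma$, with the involution $v^*=-w_0v$. We write $v\le v'$ if $v'-v$ is a non-negative combination of simple coroots.
\item For $\lambda\in X_*(\TT)$, $\lambda^\sharp$ is its image in $\pi_1(G)_\Gamma$ and $\lambda^\diamond$ is its average under $\Gamma$. For a standard Levi subgroup $M$, $\av_M(\lambda)$ is its average under $W_M\rtimes\Gamma$.
\item $\mu\in X_*(\TT)$ is dominant and minuscule.
\end{itemize}

Suppose $G$ is adjoint and $v,v'\in\mathcal N(G)$. Then $v\le v'$ means that $\lan v,\oa\ran\le\lan v',\oa\ran$ for all $\alpha\in\Delta_0$. Since the inverse Cartan matrix has non-negative entries and positive diagonal,
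\begin{equation}\label{eq:pos}
\lan v,\chi\ran\ge 0\ \text{ for dominant }\chi,\qquad\text{and}\qquad \lan v,\alpha\ran>0\ \Longrightarrow\ \lan v,\oa\ran>0 .
\end{equation}

\section{$G$-bundles on the Fargues-Fontaine curve}\label{sec:curve}

Everything in this section is standard.

\subsection{The Kottwitz set}

An element $a\in G(\Fb)$ attaches to $V\in\Rep\,G$ the isocrystal $(V_{\Fb},a\sigma)$. Its slope decomposition is the weight decomposition of a rational cocharacter $\nu_a$, with conjugacy class $[\nu_a]\in\mathcal N(G)$. One calls $a$ basic if $\nu_a$ is central. The $\sigma$-conjugacy class $[a]\in B(G)$ is determined by $[\nu_a]$ and the Kottwitz invariant $\kappa(a)\in\pi_1(G)_\Gamma$ (\cite{Kot2} 4.13). Each class has a {\it decent} representative, that is one with
\begin{equation}\label{eq:decent}
(a\sigma)^n=(n\nu_a)(\pi)\,\sigma^n
\end{equation}
for some $n\ge1$ such that $n\nu_a$ is integral (\cite{Kot1} 4.3, \cite{RZ} def.~1.8). We put
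\[
B(G,\mu)=\{[a]\in B(G)\mid \kappa(a)=\mu^\sharp,\ [\nu_a]\le\mu^\diamond\}.
\]
{\it Throughout, $b$ represents the unique basic class in $B(G,\mu)$.}

\begin{proposition}[Kottwitz]\label{prop:Kottwitz}
Let $G$ be adjoint. There is $\xi\in\pi_1(G)_\Gamma$ with the following property. Let $\epsilon\in\pi_1(G)_\Gamma$, and let $v\in X_*(\TT)^\Gamma_\Q$ be dominant or antidominant, with centralizer $M\subset H$. Then the following are equivalent:
\begin{enumerate}
\item some $[a]\in B(G)$ has $\kappa(a)=\epsilon$ and $\nu_a$ conjugate to $v$;
\item some $\lambda\in X_*(\TT)$ has $\lambda^\sharp=\epsilon+\xi$ and $\av_M(\lambda)=v$.
\end{enumerate}
\end{proposition}

For $G=H$ one has $\xi=0$. Indeed, the classes with $\nu_a$ conjugate to $v$ are those coming from basic classes of $M$ with slope $v$. The basic classes of $M$ are indexed by $\pi_1(M)_\Gamma$, and the one indexed by the image of $\lambda$ has slope $\av_M(\lambda)$ (\cite{Kot1} sec.~5 and 6). In general $G$ is the twist of $H$ by a basic $b_0\in H(\Fb)$. Then $a\mapsto ab_0$ induces a bijection $B(G)\to B(H)$ which preserves $[\nu_a]$ and adds $\xi=\kappa(b_0)$ to $\kappa(a)$ (\cite{Kot2} 3.4 and 4.18).

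\subsection{The curve}

The reference for this subsection is \cite{FF}. Let $C$ be a complete algebraically closed extension of $\Cp$. The curve attached to $F$ and $C^\flat$ is
\[
X=\mathrm{Proj}\bigoplus_{n\ge0}\Ol(Y)^{\varphi=\pi^n},
\]
where $\Ol(Y)$ is a domain containing $\Fb$ and $\varphi$ extends $\sigma$. We write $\M$ for the fraction field of $\Ol(Y)$. The scheme $X$ is Dedekind, its closed points have degree $1$, $H^0(X,\Ol_X)=F$, and $\deg:\mathrm{Pic}\,X\to\Z$ is an isomorphism. The degrees of the subbundles of a given vector bundle are bounded above.

There is a closed point $\infty$ with residue field $C$ and completed local ring $\BpdR\supset\Ol(Y)$. We fix a uniformizer $t$ and a section of the map of $\Fb$-algebras $\BpdR\to C$, so that $\BpdR=C[[t]]$. On finite extensions of $\Fb$ this section is unique.

An isocrystal $D$ over $\Fb$ gives a vector bundle $\E(D)$. If $D$ is isoclinic of slope $r$, then $\E(D)$ is semi-stable of slope $-r$. The completion of $\E(D)$ at $\infty$ is $D\otimes_{\Fb}\BpdR$. Its generic fiber $\E(D)_\eta$ consists of $\varphi$-invariant elements of $D\otimes_{\Fb}\M$, and
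\begin{equation}\label{eq:generic}
\E(D)_\eta\otimes_{F(X)}\M=D\otimes_{\Fb}\M .
\end{equation}

Suppose $C=\Cp$ and let $K|\Fb$ be finite. Then $\Gamma_K=\Gal(\overline K|K)$ acts compatibly on all these objects, fixing $\infty$ and acting trivially on $D$. One has
\begin{equation}\label{eq:Tate}
\M^{\Gamma_K}=\Fb .
\end{equation}
This follows from $(\BdR)^{\Gamma_K}=K$ (\cite{Fo}) and the injectivity of $K\otimes_{\Fb}\Ol(Y)\to\BdR$. For the latter, write $K=F'\Fb$ with $F'|F$ finite: the source is then the ring $\Ol(Y)$ attached to $F'$. See also \cite{FF} chap.~10.

\subsection{Modifications}\label{sec:modifications}

For $a\in G(\Fb)$, the functor $V\mapsto\E_a(V)=\E(V_{\Fb},a\sigma)$ is a $G$-bundle on $X$. By a theorem of Fargues (\cite{Fa}), $[a]\mapsto\E_a$ is a bijection from $B(G)$ to the set of isomorphism classes of $G$-bundles.

Let $\lambda$ be a minuscule cocharacter; we will need $\mu$ and $\mu^{-1}$. A {\it modification of type $\lambda$} of a $G$-bundle $\E$ is a $G$-bundle $\E'$ with an isomorphism to $\E$ over $X\setminus\{\infty\}$ which, in trivializations over $\BpdR$, lies in $G(\BpdR)\lambda(t)^{-1}G(\BpdR)$. In that case $\E$ is a modification of type $\lambda^{-1}$ of $\E'$.

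A point $x\in\Fc(G,\lambda)(C)$ of the flag variety is a filtration of $\Rep\,G$ coming from a conjugate $\lambda_x$ of $\lambda$. Here $\Fil^i_xV_C$ is the sum of the weight spaces of $\lambda_x$ of weight $\ge i$. The point $x$ defines a modification $\E_{a,x}$ of $\E_a$ of type $\lambda$, the completion of $\E_{a,x}(V)$ at $\infty$ being the lattice
\begin{equation}\label{eq:lattice}
\lambda_x(t)^{-1}V_C[[t]]=\Big\{\sum_j v_jt^j\ \Big|\ v_j\in\Fil_x^{-j}V_C\Big\}.
\end{equation}
As $\lambda$ is minuscule, every modification of $\E_a$ of type $\lambda$ arises in this way. Moreover
\begin{equation}\label{eq:kappa}
\E_{a,x}\simeq\E_{a'}\ \Longrightarrow\ \kappa(a')=\kappa(a)-\lambda^\sharp .
\end{equation}
For these two facts see \cite{CS} sec.~3.4 and lemma 3.5.5.

\section{The weakly admissible locus}\label{sec:wa}

\subsection{The two loci}

Let $a\in G(\Fb)$, $x\in\Fc(G,\lambda)(C)$, $V\in\Rep\,G$ and $D=(V_{\Fb},a\sigma)$. For a sub-isocrystal $D'\subset D$, let $t_N(D')$ be the slope of $\det D'$, and let $t_H(D')=\sum_i i\dim\mathrm{gr}^iD'_C$ for the filtration induced by $x$. The filtered isocrystal $D$ is weakly admissible if $t_H(D')\le t_N(D')$ for all $D'$, with equality for $D'=D$.

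\begin{definition}
A point $x\in\Fc(G,\mu)(C)$ is {\it weakly admissible} if $(V_{\Fb},b\sigma,\Fil_x)$ is weakly admissible for all $V\in\Rep\,G$. It is {\it admissible} if $\E_{b,x}$ is trivial.
\end{definition}

These are the $C$-points of $\Fc(G,\mu,b)^{wa}$ and $\Fc(G,\mu,b)^a$. As $C$ varies they determine the two loci, so we only work with such points. By \eqref{eq:kappa} we have $\E_{b,x}\simeq\E_c$ with $\kappa(c)=0$. Hence {\it $x$ is admissible if and only if $c$ is basic.}

\subsection{Weak admissibility and subbundles}

The bundles $\E_a(V)$ and $\E_{a,x}(V)$ share the generic fiber $\E(D)_\eta$. An $F(X)$-subspace $N\subset\E(D)_\eta$ extends uniquely to a subbundle of each. We denote the degrees of these subbundles by
\[
\deg_aN\quad\text{and}\quad\deg_{a,x}N .
\]
If $N=\E(D')_\eta$ for a sub-isocrystal $D'$, then
\begin{equation}\label{eq:degrees}
\deg_aN=-t_N(D'),\qquad \deg_{a,x}N=t_H(D')-t_N(D').
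\end{equation}
Indeed, the lattice \eqref{eq:lattice} meets $D'_C((t))$ in the lattice given by the same formula for the induced filtration, and this has relative length $t_H(D')$ over $D'_C[[t]]$.

\begin{lemma}\label{lemma:wa}
Let $G$ be adjoint. Then $\deg_bN\le0$ for all $V\in\Rep\,G$ and all $N\subset\E_b(V)_\eta$. A point $x\in\Fc(G,\mu)(C)$ is weakly admissible if and only if, for all such $V$ and $N$,
\[
\deg_bN=0\ \Longrightarrow\ \deg_{b,x}N\le0 .
\]
\end{lemma}

\begin{proof}
As $\nu_b$ is trivial, $D=(V_{\Fb},b\sigma)$ has slope $0$. So $\E(D)=D_0\otimes_F\Ol_X$ with $D_0=D^{b\sigma=1}$, and its subbundles have degree $\le0$. A subbundle of degree $0$ has trivial determinant, so its Pl\"ucker coordinates lie in $H^0(X,\Ol_X)=F$, and it comes from a subspace of $D_0$. The $N$ with $\deg_bN=0$ are therefore exactly the $\E(D')_\eta$ for sub-isocrystals $D'\subset D$. Since $G$ acts trivially on $\det V$, we have $t_H(D)=t_N(D)=0$. The lemma now follows from \eqref{eq:degrees}.
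\end{proof}

\subsection{Classical points}

We will use descent in the following form. If a group acts on a field $k'$ with fixed field $k$, then a stable subspace of $(k')^n$ is defined over $k$, because its reduced echelon basis is unique.

\begin{proposition}\label{prop:descent}
Let $C=\Cp$, $a\in G(\Fb)$, $y\in\Fc(G,\lambda)(C)$ and $V\in\Rep\,G$. Assume that $\Fil_yV_C$ is defined over a finite extension $K$ of $\Fb$. Let $u\in[0,1]$ be rational, and suppose that $u\,t_H(D')\le t_N(D')$ for all sub-isocrystals $D'$ of $D=(V_{\Fb},a\sigma)$. Then for every subspace $N\subset\E(D)_\eta$,
\[
d(N):=(1-u)\deg_aN+u\deg_{a,y}N\le0 .
\]
\end{proposition}

\begin{proof}
Degrees are additive in exact sequences and do not decrease under saturation. As $u$ and $1-u$ are non-negative, this gives
\[
d(N_1+N_2)+d(N_1\cap N_2)\ge d(N_1)+d(N_2).
\]
The function $d$ is bounded above and takes values in the discrete group $\Z+u\Z$, so it has a maximum. By the inequality, the subspaces realizing this maximum are closed under sums. Let $N$ be the largest of them.

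The lattice \eqref{eq:lattice} equals $\sum_it^{-i}\,\Fil^i_yV_K\otimes_K\BpdR$, so it is stable under $\Gamma_K$. Thus $\Gamma_K$ preserves both degree functions, and hence stabilizes $N$. By \eqref{eq:generic}, \eqref{eq:Tate} and descent,
\[
N\otimes_{F(X)}\M=D'\otimes_{\Fb}\M
\]
for a subspace $D'\subset D$. The left side is $\varphi$-stable, so $D'$ is a sub-isocrystal. Then $N=\E(D')_\eta$, since both have the same extension to $\M$. By \eqref{eq:degrees}, the maximum of $d$ is $u\,t_H(D')-t_N(D')\le0$.
\end{proof}

\section{Hodge-Newton decomposability}\label{sec:HN}

\begin{definition}[\cite{GHN}, \cite{CFS} def.~4.10]\label{def:HN}
A class $[a]\in B(G,\mu)$ is {\it HN decomposable} if some proper standard Levi subgroup $M\subset H$ contains the centralizer of $[\nu_a]$ and has $\mu^\diamond-[\nu_a]$ in the $\Q$-span of its coroots. The set $B(G,\mu)$ is {\it fully HN decomposable} if all its non-basic classes are HN decomposable.
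\end{definition}

One may enlarge $M$ to some $M_\alpha$. So $[a]$ is HN decomposable if and only if
\begin{equation}\label{eq:HN}
\lan[\nu_a],\alpha\ran>0\quad\text{and}\quad\lan[\nu_a],\oa\ran=\lan\mu,\oa\ran\qquad\text{for some }\alpha\in\Delta_0 .
\end{equation}

{\it From here to the end of section \ref{sec:modif}, $G$ is adjoint.}

\begin{definition}
A class $[c]\in B(G)$ is {\it $\mu$-small} if $\kappa(c)=0$ and $[\nu_c]^*\le s\mu^\diamond$ for some rational $s$ with $0\le s<1$.
\end{definition}

The next statement plays the role of \cite{CFS} coro.~4.15. Its second condition is a way of saying that $\mu$ is not minute in the sense of \cite{GHN}.

\begin{proposition}\label{prop:HN}
The following are equivalent:
\begin{enumerate}
\item $B(G,\mu)$ is not fully HN decomposable;
\item there are $\alpha\in\Delta_0$ and $\lambda\in X_*(\TT)$ with $\lambda^\sharp=\mu^\sharp+\xi$ and $0<\lan\lambda,\oa\ran<\lan\mu,\oa\ran$;
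\item there is a non-basic $\mu$-small class.
\end{enumerate}
\end{proposition}

\begin{proof}
If $M\subset M_\alpha$, then $\oa$ is fixed by $W_M\rtimes\Gamma$, so $\av_M$ does not change the pairing with $\oa$.

(1)$\Rightarrow$(2). Let $[a]\in B(G,\mu)$ be neither basic nor HN decomposable, and choose $\alpha$ with $\lan[\nu_a],\alpha\ran>0$. By \eqref{eq:pos} and \eqref{eq:HN}, $0<\lan[\nu_a],\oa\ran<\lan\mu,\oa\ran$. Proposition \ref{prop:Kottwitz} with $v=[\nu_a]$ provides $\lambda$.

(3)$\Rightarrow$(2). Let $[c]$ be non-basic and $\mu$-small, and choose $\alpha$ with $\lan[\nu_c]^*,\alpha\ran>0$. Then $0<\lan[\nu_c]^*,\oa\ran<\lan\mu,\oa\ran$. Proposition \ref{prop:Kottwitz} with $v=-[\nu_c]^*$ provides $\lambda_1$ with $\lambda_1^\sharp=\xi$ and $\lan\lambda_1,\oa\ran=-\lan[\nu_c]^*,\oa\ran$. Take $\lambda=\lambda_1+\mu$.

(2)$\Rightarrow$(1) and (3). Write $\lan\lambda,\oa\ran=(1-s)\lan\mu,\oa\ran$ with $0<s<1$. Put $M=M_\alpha$ and $\bar\mu=\av_M(\mu)$. The image of $\av_M$ lies on the line spanned by the sum of the fundamental coweights indexed by $\alpha$, and $\oa$ is positive on this sum. Hence $\bar\mu$ is dominant with centralizer $M$, and
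\[
\av_M(\lambda)=(1-s)\bar\mu,\qquad\av_M(\lambda-\mu)=-s\bar\mu .
\]
Also $\bar\mu\le\mu^\diamond$, since $\bar\mu$ is an average of $W$-conjugates of $\mu^\diamond$. Proposition \ref{prop:Kottwitz}, applied to $\lambda$ and to $\lambda-\mu$, gives non-basic classes $[a]$ and $[c]$ with
\[
\kappa(a)=\mu^\sharp,\quad[\nu_a]=(1-s)\bar\mu,\qquad\kappa(c)=0,\quad[\nu_c]^*=s\bar\mu .
\]
The first lies in $B(G,\mu)$ and does not satisfy \eqref{eq:HN}. The second is $\mu$-small.
\end{proof}

\section{Weakly admissible modifications of $\E_b$}\label{sec:modif}

\subsection{Generic filtrations}

\begin{lemma}\label{lemma:generic}
There is a point $y\in\Fc(G,\mu^{-1})(\Cp)$ which is defined over a finite extension of $\Fb$ and lies on no proper closed subvariety defined over $\Fbar$.
\end{lemma}

\begin{proof}
Over $\Fbar$, the flag variety has a dense open subset isomorphic to an affine space. So it suffices to find arbitrarily many elements of $\Fb$ that are algebraically independent over $F$. For each prime $\ell\ne p$ there is $z_\ell\in\Fb^\times$ with $\sigma(z_\ell)=\ell z_\ell$, because isocrystals of slope $0$ are trivial. The monomials in the $z_\ell$ are eigenvectors of the $F$-linear map $\sigma$ with distinct eigenvalues. They are therefore linearly independent over $F$.
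\end{proof}

\begin{lemma}\label{lemma:weights}
Let $y$ be as in lemma \ref{lemma:generic}. Let $c\in G(\Fb)$ be decent, with $[\nu_c]^*\le s\mu^\diamond$ for some $s\ge0$. Then for every $V\in\Rep\,G$ and every sub-isocrystal $D'\subset(V_{\Fb},c\sigma)$, filtered by $y$,
\[
u\,t_H(D')\le t_N(D')\qquad\text{for all }u\ge s .
\]
\end{lemma}

\begin{proof}
Let $k=\dim D'$. Replacing $D'\subset V_{\Fb}$ by $\bigwedge^kD'\subset\bigwedge^kV_{\Fb}$ changes neither $t_H$ nor $t_N$, so we may assume that $D'$ is a line $L$. Then $\nu_c$ acts on $L$ with weight $t_N(L)$. By \eqref{eq:decent} we get $\sigma^n(L)=L$, so $L$ is defined over a finite extension of $F$.

Since $\sigma(L)=c^{-1}L$, the subrepresentation of $V_{\Fb}$ generated by $L$ is $\sigma$-stable. It thus descends to some $U\in\Rep\,G$. Let $m$ be the largest weight of $\mu$ on $U$.

For every $y'\in\Fc(G,\mu^{-1})(\Cp)$, the subspace $\Fil^{-m}_{y'}U_{\Cp}$ is everything and $\Fil_{y'}^{1-m}U_{\Cp}$ is not. The condition $L\subset\Fil^{1-m}_{y'}$ defines a closed subvariety over $\Fbar$. If it held for all $y'$, then $\Fil^{1-m}_{y}$ would contain all the translates $gL$, and these span $U_{\Cp}$. So the subvariety is proper and misses $y$, that is
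\[
t_H(L)=-m .
\]

On the other hand, $-t_N(L)$ is a weight of $-\nu_c$ on $U$. Hence it is at most $\lan[\nu_c]^*,\chi\ran$ for some dominant weight $\chi$ of $U$. We have $0\le\lan\mu^\diamond,\chi\ran\le m$, by \eqref{eq:pos} and because the Galois conjugates of $\chi$ are weights of $U$. Therefore $m\ge0$ and
\[
-t_N(L)\le\lan[\nu_c]^*,\chi\ran\le s\lan\mu^\diamond,\chi\ran\le sm\le um=-u\,t_H(L).\qedhere
\]
\end{proof}

\subsection{The bundles $\E_{b,x}$ for weakly admissible $x$}

\begin{theorem}\label{theo:modif}
For $G$ adjoint and $[c]\in B(G)$, the following are equivalent:
\begin{enumerate}
\item $\E_{b,x}\simeq\E_c$ for some $C$ and some weakly admissible $x\in\Fc(G,\mu)(C)$;
\item $[c]$ is $\mu$-small.
\end{enumerate}
When they hold, one can take $C=\Cp$.
\end{theorem}

\begin{proof}
{\bf (1)$\Rightarrow$(2).} We have $\kappa(c)=0$ by \eqref{eq:kappa}. Fix $\alpha\in\Delta_0$ and a positive multiple $\omega\in X^*(\TT)$ of $\oa$. The irreducible representation of highest weight $\omega$ is defined over a finite extension of $F$. Restricting scalars gives $V\in\Rep\,G$. As $\omega$ is $\Gamma$-invariant, every irreducible constituent of $V_{\Fbar}$ has highest weight $\omega$. The largest weights of $-\nu_c$ and $\mu$ on $V$ are thus the non-negative numbers
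\[
e=\lan[\nu_c]^*,\omega\ran\quad\text{and}\quad m=\lan\mu,\omega\ran=\lan\mu^\diamond,\omega\ran .
\]
In particular $\E_{b,x}(V)\simeq\E_c(V)$ has a non-zero subbundle of slope $e$. Let $N$ be its generic fiber. By \eqref{eq:lattice} we have $\E_{b,x}(V)\subset\E_b(V)\otimes\Ol_X(m\infty)$, so
\[
e\dim N=\deg_{b,x}N\le\deg_bN+m\dim N .
\]
If $e>0$, then lemma \ref{lemma:wa} forces $\deg_bN<0$, and $e<m$. So in all cases $e\le sm$ for some rational $s\in[0,1)$. The largest of these $s$, as $\alpha$ varies, satisfies $[\nu_c]^*\le s\mu^\diamond$.

\medskip\noindent
{\bf (2)$\Rightarrow$(1).} Choose $c$ decent, a rational $s\in[0,1)$ with $[\nu_c]^*\le s\mu^\diamond$, and $y$ as in lemma \ref{lemma:generic}. By lemma \ref{lemma:weights} and proposition \ref{prop:descent}, for all $V\in\Rep\,G$ and $N\subset\E_c(V)_\eta$,
\begin{equation}\label{eq:key}
(1-u)\deg_cN+u\deg_{c,y}N\le0\qquad\text{for all rational }u\in[s,1].
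\end{equation}

Take $u=1$ and write $\E_{c,y}\simeq\E_a$. Then $\E_a(\Lie\,G)$ has no subbundle of positive degree. So $\nu_a$ has no negative weight on $\Lie\,G$, and $a$ is basic. By \eqref{eq:kappa}, $\kappa(a)=\kappa(c)+\mu^\sharp=\kappa(b)$. Hence $\E_{c,y}\simeq\E_b$.

Fix such an isomorphism. It makes $\E_c$ a modification of $\E_b$ of type $\mu$, which by section \ref{sec:modifications} is $\E_{b,x}$ for some $x\in\Fc(G,\mu)(\Cp)$. The functions $\deg_{c,y}$ and $\deg_c$ become $\deg_b$ and $\deg_{b,x}$. Now \eqref{eq:key} with $u=s$ reads
\[
(1-s)\deg_{b,x}N+s\deg_bN\le0 .
\]
Since $s<1$, lemma \ref{lemma:wa} shows that $x$ is weakly admissible.
\end{proof}

\begin{remark}
For a class with $\kappa(c)=0$ and $[\nu_c]^*\le\mu^\diamond$, being $\mu$-small is a reformulation of being HN indecomposable in the sense of \cite{Vi}. The statement of theorem \ref{theo:modif} is therefore due to Viehmann (\cite{Vi} theo.~1.3), and only the proof is new. We do not use this reformulation.
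\end{remark}

\section{Proof of the main theorem}\label{sec:main}

The group $G$ is again an arbitrary connected reductive group over $F$.

\begin{theorem}[Chen-Fargues-Shen]\label{theo:main}
Let $\mu$ be minuscule and let $[b]\in B(G,\mu)$ be the basic class. The following are equivalent:
\begin{enumerate}
\item $B(G,\mu)$ is fully HN decomposable;
\item $\Fc(G,\mu,b)^a=\Fc(G,\mu,b)^{wa}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions depend only on the adjoint datum. For (1), the map $B(G,\mu)\to B(G_{ad},\mu_{ad})$ is bijective (\cite{Kot2} 6.5), and it respects basic classes and condition \eqref{eq:HN}. For (2), the flag varieties are the same. Admissibility means that the class of $\E_{b,x}$ is basic, which can be tested in $G_{ad}$. For $[b]\in B(G,\mu)$, weak admissibility can be tested on the adjoint representation (\cite{DOR} def.~9.2.14 and coro.~9.2.26).

So let $G$ be adjoint. If $x$ is admissible, then $\deg_{b,x}N\le0$ for all $N$, and $x$ is weakly admissible by lemma \ref{lemma:wa}. Thus (2) fails exactly when $\E_{b,x}\simeq\E_c$ for some weakly admissible $x$ and some non-basic $c$. By theorem \ref{theo:modif}, this means that there is a non-basic $\mu$-small class. By proposition \ref{prop:HN}, such a class exists exactly when (1) fails.
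\end{proof}

\begin{example}
Let $G=\GL_5$ and $\mu=(1,1,0,0,0)$, so that $\E_b=\Ol(-\frac25)$. Take $\E_c=\Ol(\frac12)\oplus\Ol(-\frac13)$. In the adjoint group one has $[\nu_c]^*=\frac56\mu$. Modifying $\E_c$ at a point $y$ as in lemma \ref{lemma:generic} gives $\Ol(-\frac25)$, and the inverse modification is a $\Cp$-point of the Grassmannian which is weakly admissible but not admissible. This recovers one of the cases of strict inclusion in \cite{Har}.
\end{example}

\end{document}
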